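\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{microtype}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\key}{key}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Additive Spanners in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An \emph{additive spanner} of a graph is a subgraph in which no distance grows by more than a fixed amount. Multiplicative spanners can be built in linear time, but the known constructions of additive spanners need $\Omega(n^2)$ time on $n$-node graphs, even graphs with far fewer than $n^2$ edges. We break this barrier. Given a graph with $m$ edges, we compute a $+6$ spanner with $\Oish(n^{4/3})$ edges in randomized time $\Oish(n^{1.9994}+m^{1/15}n^{28/15})$, which is truly subquadratic whenever $m$ is. The error and the size are those of Woodruff's $\Oish(n^2)$ time algorithm from 2010. On weighted graphs the error is $+(6+\eps)W$, where $W$ is the maximum edge weight. Our starting point is the theorem of Ahmed et al.\ on neighborhoods of shortest paths in a light initialization. Applied at several thresholds at once, it lets us run many shortest path searches in a few rounds of fast matrix multiplication. We also show that matrix multiplication is needed: under the combinatorial Boolean matrix multiplication conjecture, no combinatorial algorithm breaks the barrier for any constant error.
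\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ nodes and $m$ edges. A subgraph $H$ is a \emph{$+\beta$ spanner} of $G$ if
$$\dist_H(s,t)\le \dist_G(s,t)+\beta \quad\text{for all } s,t\in V.$$
Every unweighted graph has a $+2$ spanner with $O(n^{3/2})$ edges~\cite{ACIM99,Knu17}, a $+4$ spanner with $\Oish(n^{7/5})$ edges~\cite{Che13}, and a $+6$ spanner with $O(n^{4/3})$ edges~\cite{BKMP10}. No constant error allows an exponent below $4/3$~\cite{AB17}. Ahmed, Bodwin, Darabi Sahneh, Kobourov, and Spence~\cite{ABSKS20} obtained the same three size bounds for graphs with weights in $(0,W]$, with errors $+2W$, $+4W$, and $+8W$. The last of these errors was later reduced~\cite{EGN21,LL24}.

A spanner is usually built in order to speed up a later computation, so the time spent building it matters. Multiplicative spanners can be found in linear time~\cite{BS07}, and spanners with mixed error in nearly linear time~\cite{EN19}. For purely additive error, the known running times are of two kinds.
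\begin{enumerate}
\item Some are of the form $m$ times a power of $n$: they are $\Oish(mn^{1/2})$ for error $+2$~\cite{ACIM99}, $\Oish(mn^{3/5})$ for $+4$~\cite{AlD21}, and $O(mn^{2/3})$ for $+6$~\cite{BKMP10}. Each of these reaches $n^2$ just when the input becomes larger than the promised output.

\item The others are quadratic outright. Dor, Halperin, and Zwick~\cite{DHZ00} build $+2$ spanners in $\Oish(n^2)$ time, and Woodruff~\cite{Woo10} does the same for $+6$ spanners with $\Oish(n^{4/3})$ edges. Knudsen~\cite{Knu17} removes the logarithmic factors for errors $+2$ and $+8$. Weighted versions appear in~\cite{EGN21,LL24}.
\end{enumerate}

So it has been open whether additive spanners can be built in truly subquadratic time, meaning $O(n^{2-\eta})$ for a constant $\eta>0$, when the input itself has truly subquadratic size. To our knowledge this was unknown for every constant error, even if one only asks for polynomially fewer edges than the input has.

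We answer this question positively, with no loss in error or size compared to~\cite{Woo10,LL24}. In the statements below, weights lie in $(0,W]$ and $\eps\in(0,1]$ is any constant. The algorithms are randomized, and their guarantees hold with high probability. Arithmetic on weights, including rounding, takes unit time.

\begin{theorem}\label{thm:six}
A $+(6+\eps)W$ spanner with $\Oish(n^{4/3})$ edges can be computed in time $\Oish(n^{1.9994}+m^{1/15}n^{28/15})$. In particular, so can a $+6$ spanner of this size when the graph is unweighted.
\end{theorem}

The second term equals $n^2(m/n^2)^{1/15}$. The time is therefore always $\Oish(n^2)$, and it is truly subquadratic as soon as $m$ is. The saving in the first term is small. It grows if we give up a little in error or in size.

\begin{theorem}\label{thm:eight}
A $+(8+\eps)W$ spanner with $\Oish(n^{4/3})$ edges can be computed in time $\Oish(n^{1.978}+m^{1/15}n^{28/15})$.
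\end{theorem}

\begin{theorem}\label{thm:four}
A $+4W$ spanner with $\Oish(n^{3/2})$ edges can be computed in time $\Oish(m^{1/15}n^{28/15})$.
\end{theorem}

Unlike the earlier algorithms, ours use fast matrix multiplication. Our last result shows that something of the kind is necessary.

\begin{theorem}\label{thm:hard}
Fix an integer $\beta\ge 0$ and constants $a\in[3/2,2)$ and $\eta>0$. Suppose an algorithm takes any unweighted graph with $O(n^a)$ edges and returns a $+\beta$ spanner with $O(n^{a-\eta})$ edges in time $O(n^{2-\eta})$. Then this algorithm and breadth-first search suffice to detect triangles in truly subcubic time.
\end{theorem}

A truly subcubic combinatorial algorithm for triangle detection would give one for Boolean matrix multiplication~\cite{VW18}, which is conjectured not to exist. Under that conjecture, the exponent $2$ in~\cite{DHZ00,Woo10,Knu17} is optimal among combinatorial algorithms, even on inputs with $n^a$ edges for any $3/2<a<2$. Table~\ref{tab:results} compares the running times.

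\begin{table}[t]
\centering
\setlength{\tabcolsep}{7pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|c|}
\hline
Error & Size & \multicolumn{1}{c|}{Time} & Source\\ \hline
$+2$ & $O(n^{3/2})$ & $O(n^2)$ & \cite{DHZ00,Knu17}\\
$+4$ & $\Oish(n^{7/5})$ & $\Oish(mn^{3/5})$ & \cite{AlD21}\\
$+6$ & $\Oish(n^{4/3})$ & $\Oish(n^2)$ & \cite{Woo10}\\
$+8$ & $O(n^{4/3})$ & $O(n^2)$ & \cite{Knu17}\\
$+(6+\eps)W$ & $\Oish(n^{4/3})$ & $\Oish(n^2)$ & \cite{LL24}\\ \hline
$+4W$ & $\Oish(n^{3/2})$ & $\Oish(m^{1/15}n^{28/15})$ & Theorem~\ref{thm:four}\\
$+(6+\eps)W$ & $\Oish(n^{4/3})$ & $\Oish(n^{1.9994}+m^{1/15}n^{28/15})$ & Theorem~\ref{thm:six}\\
$+(8+\eps)W$ & $\Oish(n^{4/3})$ & $\Oish(n^{1.978}+m^{1/15}n^{28/15})$ & Theorem~\ref{thm:eight}\\ \hline
\end{tabular}
\medskip
\caption{Construction times for additive spanners. Rows without $W$ are for unweighted graphs.\label{tab:results}}
\end{table}

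\subsection{Technical Overview: Where Does the Quadratic Time Go?}

Sort the edges at each node by weight, breaking ties in a fixed way. The \emph{rank} of an edge is the smaller of its positions in the lists of its two endpoints. Let $G_j$ be the subgraph of edges of rank at most $j$. It has at most $jn$ edges, and it is the \emph{$j$-light initialization} of Ahmed et al. Their main structural result is the following.

\begin{lemma}[\cite{ABSKS20}]\label{lem:nbhd}
If a shortest path $\pi$ of an undirected graph $G$ with positive weights has $\ell$ edges outside $G_j$, then $\Omega(j\ell)$ nodes are adjacent to $\pi$ in $G_j$.
\end{lemma}

The lemma assigns to each shortest path $\pi$ a \emph{scale} $D$, such that $\pi$ lies in $G_D$, has $\Omega(D)$ neighbors there, and has fewer than $D/j$ edges of rank above $j$ for every $j$. One of $\Oish(n/D)$ random \emph{roots} is then adjacent to $\pi$. The quadratic algorithms essentially search $G_D$ from every root. This costs $(n/D)\cdot nD=n^2$, whatever $D$ is.

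Two things prevent us from simply batching these searches into matrix products. First, the adjacency matrix of $G_D$ is sparse, and treating it as dense already costs $n^2$. So we look a little farther from $\pi$. If many nodes lie within three edges of some node of $\pi$, then a much smaller sample of roots comes close to $\pi$, and we can afford ordinary searches from them. Otherwise, we show that the part of the matrix that matters to $\pi$ is covered by small blocks, on which fast multiplication wins.

Second, the searches are adaptive. The natural way to synchronize them is to alternate between one matrix product for the edges of rank above some $k$ and one run of Dijkstra's algorithm on $G_k$. This takes $D/k$ alternations, so the Dijkstra runs cost $(n/D)\cdot(D/k)\cdot nk=n^2$ once more, whatever $k$ is.

We escape by using two thresholds, $D/x$ and $D/x^2$, where $x$ is a small power of $n$. The edges below the higher threshold are searched just once per root, to obtain a potential function. After reweighting by this potential, only $x$ edges of $\pi$ can be negative, and all relevant distances lie in an interval of length $O(xW)$. We sweep this interval in $O(x^3)$ synchronized rounds of matrix products. During the sweep, each edge below the lower threshold is scanned only $O(x)$ times per root. Both kinds of scans cost $\Oish(n^2/x)$ in total.

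Several ingredients are borrowed. Routing a path through one root and two cluster centers is due to Woodruff~\cite{Woo10}, and charging a small penalty for each missing edge follows~\cite{AlD21,LL24}. Matrix multiplication has been used for additive approximations of all-pairs distances, in superquadratic time, in~\cite{DKRVZ22,JKSV26}; the second of these also multiplies over clusters of constant diameter. The sweep combines Johnson's reweighting~\cite{Joh77} with the buckets of $\Delta$-stepping~\cite{MS03}. Theorem~\ref{thm:hard} adapts the error amplification of Abboud and Bodwin~\cite{AB17}, which Bergamaschi et al.~\cite{BHPVW21} used to prove hardness for dynamic spanners.

\section{Searching Along Paths with Small Neighborhoods}

Let $\omega$ be a constant such that $t\times t$ matrices can be multiplied with $O(t^\omega)$ operations, and put $\sigma=3-\omega$. Our numerical bounds use $\omega=2.372$~\cite{DWZ23}, so $\sigma=0.628$. We need the following standard consequence.

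\begin{lemma}[\cite{AGM97,Zwi02}]\label{lem:minplus}
Let $P,Q$ be $t\times t$ matrices with entries in $\{0,\dots,M\}\cup\{\infty\}$. In time $\Oish(Mt^\omega)$ one can compute all values $\min_h(P[i,h]+Q[h,j])$, together with a minimizing index $h$ for each finite value.
\end{lemma}

For a shortest path $\pi$, let $\ell_j(\pi)$ be its number of edges outside $G_j$. The \emph{scale} of $\pi$ is the least power of two $D\ge1$ such that
\begin{equation}\label{eq:scale}
j\cdot\ell_j(\pi)<D\quad\text{for all integers } j\ge 1.
\end{equation}

\begin{lemma}\label{lem:scale}
Let $\pi$ be a shortest path of scale $D$, with $\ell_d(\pi)>0$ for some integer $d\ge1$. Then $d<D=O(n)$, the path $\pi$ lies in $G_D$, and $\Omega(D)$ nodes are adjacent to $\pi$ in $G_D$.
\end{lemma}
\begin{proof}
Taking $j=d$ in~\eqref{eq:scale} gives $d<D$, and taking $j=D$ gives $\ell_D(\pi)=0$. By minimality of $D$, some $j$ has $j\ell_j(\pi)\ge D/2$. Then $\ell_j(\pi)\ge1$, so $j<D$. Lemma~\ref{lem:nbhd} gives $\Omega(D)$ nodes adjacent to $\pi$ in $G_j\subseteq G_D$. Hence also $D=O(n)$.
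\qed
\end{proof}

The rest of this section proves our main technical result. It allows a second weight function $w'$, which will carry the penalties. Ranks, scales, and shortest paths of $G$ always refer to $w$. For a tree $F_r$ rooted at $r$, we write $\dep_r(y)$ for the $w'$-length of its path from $r$ to $y$.

\begin{theorem}\label{thm:search}
Let $x,D$ be powers of two with $1\le x^2\le D\le n$, and put $k=D/x^2$. Let $\rho\in\{2,3\}$, and let $S,T$ be integers with $k\le S\le T$, where $S=T$ if $\rho=2$. Suppose we are given $G_D$ with its ranks, and
\begin{itemize}
\item a set $U$ of nodes, each having at most $T$ nodes within $\rho$ edges of it in $G_D$,
\item a set $A$ of $\Oish(n/D)$ roots, and
\item edge weights $w'$ with $w\le w'\le w+W$.
\end{itemize}
Put $t_1=\min\{k,n/D\}$ and $t_2=\min\{S,n/D\}$. Then in time
\begin{equation}\label{eq:time}
\Oish\left(nD+\frac{n^2}{x}+\frac{x^6n^2}{D}\left(\frac{S}{t_1^\sigma}+\frac{T}{t_2^\sigma}\right)\right)
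\end{equation}
one can compute a tree $F_r\subseteq G$ rooted at each $r\in A$, with the following property. Let $\pi$ be any shortest path of scale $D$ with all nodes in $U$ and $w'(\pi)\le w(\pi)+W$. If $r\in A$ is adjacent in $G_D$ to $u\in\pi$, then
\begin{equation}\label{eq:depth}
\dep_r(y)\le w'(r,u)+w'(\pi[u,y])+\eps W\quad\text{for all } y\in\pi.
\end{equation}
\end{theorem}

We first find the blocks. A \emph{block} is a pair of node sets $C\subseteq Y$, together with a \emph{pivot} node that is within three edges in $G_D$ of every node of $Y$. The block \emph{covers} the edges of $G_D$ that have one endpoint in $C$ and the other in $Y$.

\begin{lemma}\label{lem:blocks}
In time $O(nD)$ one can find at most $n/k$ blocks with $|C|=k$ and $|Y|\le S$, and at most $n/S$ blocks with $|C|=S$ and $|Y|\le T$, that together cover all but at most $kn$ of the edges of $G_D$ incident to $U$.
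\end{lemma}
\begin{proof}
All adjacencies are in $G_D$. Initially every node is unmarked. Go through the nodes $v\in U$, and repeat the following while $v$ has at least $k$ unmarked neighbors. Let $C$ be $k$ of them, and let $Y$ consist of $C$ and all unmarked neighbors of nodes in $C$. If $|Y|>S$, enlarge $C$ to an $S$-element subset of $Y$, and recompute $Y$ from the new $C$ by the same rule. Output $(C,Y)$ with pivot $v$, and mark the nodes of $C$.

Before enlargement, $Y$ is within two edges of $v$. So if $\rho=2$, then $|Y|\le T=S$ and no enlargement happens. After enlargement, $Y$ is within three edges of $v$, so $|Y|\le T$. The sets $C$ are disjoint, which bounds the number of blocks of each shape.

If an edge has a marked endpoint, it is covered by the first block that marks one of its endpoints. At the end each $v\in U$ has fewer than $k$ unmarked neighbors, so at most $kn$ edges incident to $U$ are uncovered. Each adjacency list is scanned at most once for a pivot and at most twice for a member of some $C$.
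\qed
\end{proof}

From now on we keep only the edges of $G_D$ incident to $U$, and we divide them into three classes. An edge is \emph{light} if it is uncovered or has rank at most $k$. Any other edge is \emph{medium} if its rank is at most $D/x$, and \emph{heavy} otherwise. There are at most $2kn$ light edges and at most $nD/x$ medium edges. Every medium or heavy edge is covered by a block.

Next we define the potentials. Let $\Gamma$ consist of the light and medium edges, with weights $w'$, together with an edge of weight $3W$ from the pivot of each block $(C,Y)$ to each node of $Y$. For each $r\in A$ we compute $\psi_r(v):=\dist_\Gamma(r,v)$ for all $v$ by Dijkstra's algorithm. No edge of $\Gamma$ is shorter than the distance in $G$ between its endpoints. This and the triangle inequality give
\begin{align}
\psi_r(v)&\ge\dist_G(r,v) &&\text{for every node } v,\label{eq:p1}\\
\psi_r(v)&\le\psi_r(u)+w'(u,v) &&\text{for every light or medium edge } uv,\label{eq:p2}\\
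\psi_r(v)&\le\psi_r(u)+6W &&\text{for every block $(C,Y)$ and all } u,v\in Y.\label{eq:p3}
\end{align}
In particular, $\psi_r$ is finite at every node that $r$ can reach along the kept edges.

We now describe the search from a root $r$. It works on \emph{states} $(v,i)$ with $v\in V$ and $0\le i\le x$, where $i$ counts heavy edges. Each state has a label, initially $0$ for $(r,0)$ and $\infty$ for all others, and a key
$$\key(v,i):=\lab(v,i)-\psi_r(v)+6Wi,$$
which is $\infty$ when the label is. States make \emph{offers} to each other along edges. A state accepts an offer that is smaller than its label. It then takes the offer as its new label and records the offering state as its parent. Put
$$\tau:=\frac{\eps W}{3x^2},\qquad R:=\lfloor 11Wx/\tau\rfloor+1=O(x^3).$$
All roots perform rounds $b=0,\dots,R-1$ together. Round $b$ has two steps.
\begin{enumerate}
\item While some unsettled state has key less than $(b+1)\tau$, \emph{settle} such a state $(u,i)$ of least key. For each light edge $uv$, it offers $\lab(u,i)+w'(u,v)$ to $(v,i)$.

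\item Each state $(u,i)$ settled in this round makes the offer
\begin{equation}\label{eq:offer}
\tau\cdot\big(\lceil\lab(u,i)/\tau\rceil+\lceil w'(u,v)/\tau\rceil+1\big)
\end{equation}
to $(v,i)$ for each medium edge $uv$, and, if $i<x$, to $(v,i+1)$ for each heavy edge $uv$.
\end{enumerate}
The offer~\eqref{eq:offer} exceeds $\lab(u,i)+w'(u,v)$ by at least $\tau$ and at most $3\tau$. After the last round, we collect the at most $(x+1)n$ edges of $G$ that correspond to parent pointers. We let $F_r$ be a shortest path tree from $r$ in this subgraph, under $w'$.

\begin{lemma}\label{lem:order}
Every state settled in round $b$ has key in $[b\tau,(b+1)\tau)$. After round $b$, every unsettled state has key at least $(b+1)\tau$. A settled state never accepts an offer.
\end{lemma}
\begin{proof}
By the key of an offer we mean the key its recipient would have after accepting it. By induction, all unsettled keys are at least $b\tau$ when round $b$ starts, and all settled keys are smaller than $b\tau$.

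By~\eqref{eq:p2}, an offer along a light edge has key at least that of its sender. So Step~1 settles states in nondecreasing order of key, all within $[b\tau,(b+1)\tau)$, and no settled state accepts an offer during this step.

An offer in Step~2 has key at least $\tau$ more than that of its sender. For a medium edge this follows from~\eqref{eq:p2}. For a heavy edge it follows from~\eqref{eq:p3}, since raising $i$ by one adds $6W$ to the key. These offers therefore have key at least $(b+1)\tau$, which proves the remaining claims.
\qed
\end{proof}

\begin{lemma}\label{lem:correct}
The trees $F_r$ satisfy~\eqref{eq:depth}.
\end{lemma}
\begin{proof}
Let $\pi,r,u$ be as in Theorem~\ref{thm:search}. For $y\in\pi$, let $Q_y$ be the walk formed by the edge $ru$ followed by $\pi[u,y]$. All its edges are in $G_D$ and incident to $U$, so they were kept. Let $i_y$ be its number of heavy edges, and let $j_y$ be its number of medium or heavy edges. By~\eqref{eq:scale} we have $\ell_{D/x}(\pi)\le x-1$ and $\ell_k(\pi)\le x^2-1$. Counting the edge $ru$ as well, we get
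$$i_y\le x\qquad\text{and}\qquad j_y\le x^2.$$
We claim that at the end of the search, $(y,i_y)$ is settled and
\begin{equation}\label{eq:label}
\lab(y,i_y)\le w'(Q_y)+3\tau j_y\le w'(Q_y)+\eps W.
\end{equation}

We use induction along the walk, starting from $(r,0)$, which is settled with label $0$. The preceding state on the walk is settled, so it has made an offer to $(y,i_y)$ based on its final label. This gives~\eqref{eq:label}. Since $w'\ge w$ and $w'(\pi)\le w(\pi)+W$, we have $w'(\pi[u,y])\le\dist_G(u,y)+W$. Also $w'(r,u)\le 2W$, so the label is at most $\dist_G(u,y)+4W$. On the other hand, \eqref{eq:p1} gives $\psi_r(y)\ge\dist_G(u,y)-W$. Therefore
$$\key(y,i_y)\le 5W+6Wx\le 11Wx<R\tau,$$
and the state is settled by Lemma~\ref{lem:order}. This proves the claim.

Every finite label is at least the $w'$-length of the walk back to $r$ along parent pointers. So $\dep_r(y)\le\lab(y,i_y)$, and~\eqref{eq:depth} follows from~\eqref{eq:label}.
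\qed
\end{proof}

\begin{lemma}\label{lem:products}
Step~2 can be carried out, over all roots and rounds, within the last term of~\eqref{eq:time}.
\end{lemma}
\begin{proof}
Only the least offer to each state matters. Fix a round, a value of $i$, a block $(C,Y)$, and one of the two classes medium and heavy. Also fix a direction, that is, a choice of $(X,X')$ as $(C,Y)$ or $(Y,C)$.

For $r\in A$ and $u\in X$, let $P[r,u]=\lceil\lab(u,i)/\tau\rceil$ if the search from $r$ settled $(u,i)$ in this round. For $u\in X$ and $v\in X'$, let $Q[u,v]=\lceil w'(u,v)/\tau\rceil+1$ if $uv$ is an edge of the fixed class. All other entries are $\infty$. The min-plus product of $P$ and $Q$, with its minimizing indices, gives the least offers and their senders.

The finite entries of $Q$ are $O(W/\tau)=O(x^2)$. The states that appear in one row of $P$ have keys within $\tau$ of each other by Lemma~\ref{lem:order}, and potentials within $6W$ of each other by~\eqref{eq:p3}. So their labels differ by at most $6W+\tau$. We subtract the least finite entry from each row, and add it back after the multiplication. The finite entries of $P$ are then $O(x^2)$ as well.

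For a block of the first shape, the three dimensions of the product are at most $\Oish(n/D)$, $k$, and $S$. Each of these bounds is at least $t_1$. We cut the matrices into square tiles of side $\lfloor t_1\rfloor$ and apply Lemma~\ref{lem:minplus}, at a cost of
$$\Oish\left(x^2\cdot\frac{n}{D}\cdot\frac{kS}{t_1^\sigma}\right).$$
This also pays for writing down the matrices and delivering the offers. There are at most $n/k$ such blocks, so together they cost $\Oish(x^2n^2S/(Dt_1^\sigma))$. In the same way, the blocks of the second shape cost $\Oish(x^2n^2T/(Dt_2^\sigma))$. It remains to multiply by the $O(x^3)$ rounds and the $x+1$ values of $i$.
\qed
\end{proof}

Finally we add up the other costs. The graph $\Gamma$ has $O(nD/x+nS/k+nT/S)$ edges, so the potentials take time
$$\Oish\left(\frac{n^2}{x}+\frac{n^2}{D}\left(\frac Sk+\frac TS\right)\right).$$
This is within~\eqref{eq:time}, because $t_1^\sigma\le k$ and $t_2^\sigma\le S$. In Step~1, each root keeps its unsettled states in a heap and settles each state at most once. So it spends $\Oish(xkn)=\Oish(nD/x)$ time, which also pays for extracting $F_r$. Over all roots this is $\Oish(n^2/x)$. Together with Lemmas~\ref{lem:blocks}, \ref{lem:correct}, and~\ref{lem:products}, this proves Theorem~\ref{thm:search}.

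\section{Spanner Constructions}

All three constructions start from $H=G_d$ for an integer parameter $d$. For the analysis, fix one shortest path between each connected pair of nodes, before any random choice is made. Discard the path if it lies in $G_d$. Otherwise, trim it to the subpath that runs from its first edge outside $G_d$ to its last such edge, inclusive. Let $\Pi$ be the set of trimmed paths. The trimmed-off parts are already in $H$, so it is enough to bound the error between the two ends of each path in $\Pi$. By Lemma~\ref{lem:scale}, only $O(\log n)$ scales $D>d$ can occur in $\Pi$, and we handle each in turn.

\subsection{Choosing the Roots}

Put
$$\mu:=\min\{d,\ n^2/m\},\qquad \gamma:=\frac{\sigma}{8+2\sigma}>\frac1{15},$$
and let $x$ be a power of two with $1\le x\le\mu^\gamma$. Our target running time is $\Oish(n^2/x)$. Since $m\le n^2/\mu$, this is enough to sort the edges and compute the ranks.

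Call a scale $D$ \emph{large} if $D\ge xm/n$. If $D>d$ is not large, then $n/D>\mu/x$ and $D/x^2>\mu/x^2$. Thus $t_1\ge\mu/x^2$ in Theorem~\ref{thm:search}, and by the choice of $\gamma$,
\begin{equation}\label{eq:params}
t_1^\sigma\ge x^8,\qquad x^2\le D,\qquad xD\le n.
\end{equation}
For such a scale, call $(\rho,S,T)$ \emph{admissible} if it satisfies the conditions of Theorem~\ref{thm:search}, and in addition $xD\le T\le n$ and
\begin{equation}\label{eq:adm}
x^7\left(\frac{S}{t_1^\sigma}+\frac{T}{t_2^\sigma}\right)=O(D).
\end{equation}
By~\eqref{eq:params} and $t_2\ge t_1$, the triple $(2,xD,xD)$ is always admissible.

\begin{lemma}\label{lem:roots}
Fix a scale $D>d$ and, unless $D$ is large, an admissible triple $(\rho,S,T)$. Let $w\le w'\le w+W$, with $w'(\pi)\le w(\pi)+W$ for every $\pi\in\Pi$ of scale $D$. In time $\Oish(n^2/x)$ one can find a set $A$ of $\Oish(n/D)$ nodes, a tree $F_r$ for each $r\in A$, and a set $B$ of $\Oish(n/T)$ nodes (empty if $D$ is large), such that with high probability every $\pi\in\Pi$ of scale $D$ is of one of two types:
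\begin{description}
\item[Near:] some $r\in A$ is adjacent to a node $u\in\pi$, and~\eqref{eq:depth} holds.
\item[Far:] some $r\in B$ is within $\rho$ edges in $G_D$ of a node $u\in\pi$.
\end{description}
In the same time one can compute a shortest path tree of $G_D$ from every node of $B$, under $w$ or under $w'$.
\end{lemma}
\begin{proof}
Let $c$ be a large constant. Put each node in $A$ independently with probability $\min\{1,c\log n/D\}$. By Lemma~\ref{lem:scale} and a union bound over $|\Pi|\le n^2$ paths, with high probability each $\pi\in\Pi$ of scale $D$ has a neighbor in $A$, in the graph $G_D$.

If $D$ is large, let $F_r$ be a shortest path tree of $G$ under $w'$. This takes time $\Oish(mn/D)=\Oish(n^2/x)$, and every path is near.

Otherwise, put each node in $B$ independently with probability $\min\{1,c\log n/T\}$. The trees from $B$ take time $\Oish((n/T)\cdot nD)=\Oish(n^2/x)$. One breadth-first search finds the set $U$ of nodes that are not within $\rho$ edges of $B$ in $G_D$. With high probability, every node of $U$ has at most $T$ nodes within $\rho$ edges of it. Now apply Theorem~\ref{thm:search}. By~\eqref{eq:params} and~\eqref{eq:adm}, it takes time $\Oish(n^2/x)$. A path with all its nodes in $U$ is near, and any other path is far.
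\qed
\end{proof}

\subsection{Adding Whole Trees}

When $d=\lceil\sqrt n\rceil$, there are so few roots that we can keep their entire trees.

\begin{proof}[of Theorem~\ref{thm:four}]
If $m\le n^{3/2}$, return $G$. Otherwise take $d=\lceil\sqrt n\rceil$, so that $\mu=n^2/m$, and let $x$ be the largest power of two not exceeding $\mu^\gamma$. For each scale, apply Lemma~\ref{lem:roots} with $w'=w$, $\eps=1$, and the triple $(2,xD,xD)$. Add all trees from $A$ and $B$ to $H$. Each scale contributes $\Oish(n/d)$ trees, so $H$ has $\Oish(n^{3/2})$ edges.

Let $\pi\in\Pi$ have ends $s$ and $t$. Whether $\pi$ is near or far, there are a root $r$ and a node $u\in\pi$ with $\dist_H(r,y)\le\dist_G(u,y)+2W$ for all $y\in\pi$. Taking $y=s$ and $y=t$ gives $\dist_H(s,t)\le\dist_G(s,t)+4W$. The running time is $\Oish(n^2/x)=\Oish(m^{1/15}n^{28/15})$.
\qed
\end{proof}

\subsection{Adding Parts of Trees}

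Now let $d=\lceil n^{1/3}\rceil$, and call an edge \emph{missing} if it is not in $G_d$. Sample a set $Z$ of \emph{centers}, taking each node with probability $\min\{1,c\log n/d\}$ for a large constant $c$. With high probability $|Z|=\Oish(n/d)$, and every node $v$ of degree more than $d$ is joined by one of its $d$ lightest edges to a center $z(v)$. In particular, $z(v)$ is defined for both ends of every path in $\Pi$.

At scale $D$ we use the penalty $\lambda:=\eps Wd/D$. We set $w'(e)=w(e)+\lambda$ if $e$ is missing, and $w'(e)=w(e)$ otherwise. We have $\lambda\le\eps W$, and by~\eqref{eq:scale}, every path $\pi$ of scale $D$ satisfies
\begin{equation}\label{eq:penalty}
w'(\pi)\le w(\pi)+\eps W.
\end{equation}
So these weights may be used in Lemma~\ref{lem:roots}.

To \emph{buy} from a tree $F_r$ means to do the following for each $z\in Z$. Consider the nodes $y\in F_r$ with $z(y)=z$ whose tree path has at most $7W/\lambda$ missing edges. If there are any, choose one that minimizes $\dep_r(y)$, and add its tree path to $H$.

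Buying takes $O(n)$ time: one traversal of the tree selects the nodes, and a second collects their paths. It adds at most $7|Z|W/\lambda=\Oish(nD/d^2)$ edges outside $G_d$. Hence buying from $\Oish(n/D)$ trees adds $\Oish(n^2/d^2)=\Oish(n^{4/3})$ edges. It takes $\Oish(n^2/D)$ time, which is $\Oish(n^2/x)$.

\begin{lemma}\label{lem:buy}
Let $\pi\in\Pi$ have scale $D$ and ends $s,t$. Let $u\in\pi$, and let $r$ be a node with $\dist_G(r,u)\le 2W$. Suppose that for some $\alpha\le4$, the tree $F_r$ satisfies
$$\dep_r(y)\le w'(\pi[u,y])+\alpha W\quad\text{for } y\in\{s,t\}.$$
Then after buying from $F_r$, we have $\dist_H(s,t)\le\dist_G(s,t)+(4+2\alpha+\eps)W$.
\end{lemma}
\begin{proof}
Say the tree path to $s$ has $j$ missing edges. Its $w$-length is at least $\dist_G(r,s)\ge\dist_G(u,s)-2W$. Using~\eqref{eq:penalty},
$$\dist_G(u,s)-2W+\lambda j\le\dep_r(s)\le\dist_G(u,s)+(\eps+\alpha)W.$$
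Thus $j\le7W/\lambda$, and $s$ was among the nodes considered for the center $z(s)$. So we added the tree path to some node $y$ with $z(y)=z(s)$ and $\dep_r(y)\le\dep_r(s)$. The edges from $s$ and $y$ to their common center lie in $G_d$, so $\dist_H(r,s)\le\dep_r(s)+2W$. The same holds for $t$. Therefore
\begin{align*}
\dist_H(s,t)&\le\dep_r(s)+\dep_r(t)+4W\\
&\le w'(\pi)+(4+2\alpha)W\\
&\le\dist_G(s,t)+(4+2\alpha+\eps)W.
\end{align*}
\qed
\end{proof}

For a near path, \eqref{eq:depth} and $w'(r,u)\le(1+\eps)W$ let us take $\alpha=1+2\eps$. So buying from the trees of $A$ serves every near path with error at most $(6+5\eps)W$. The two remaining theorems differ only in their treatment of far paths.

\begin{proof}[of Theorem~\ref{thm:eight}]
Let $x$ be the largest power of two not exceeding $\mu^\gamma$. For each scale, apply Lemma~\ref{lem:roots} with the triple $(2,xD,xD)$, and compute the trees from $B$ under $w'$. Buy from all trees of $A$ and $B$. Then $H$ has $\Oish(n^{4/3})$ edges.

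A far path lies in $G_D$ and is within two edges of a root in $B$. So Lemma~\ref{lem:buy} applies to it with $\alpha=2+2\eps$, and its error is at most $(8+5\eps)W$. The running time is
$$\Oish(n^2/x)=\Oish\big(n^{2-\gamma/3}+m^\gamma n^{2-2\gamma}\big).$$
The theorem follows from $\gamma>1/15$, after replacing $\eps$ by $\eps/5$.
\qed
\end{proof}

To reach error $6+\eps$, we make $B$ so small that its trees can be kept whole. The price is that nodes of $U$ may now have as many as $n^{2/3}$ nodes nearby. This is where the second shape of block is needed.

\begin{proof}[of Theorem~\ref{thm:six}]
Put
$$\delta:=\frac{\sigma^2+\sigma-1}{3\,(7+7\sigma+2\sigma^2)}.$$
For $\sigma=0.628$ we have $0.0006<\delta<\gamma/3$. Let $x$ be the largest power of two not exceeding $\min\{n^\delta,\mu^\gamma\}$. For each scale $D>d$ that is not large, choose
$$\rho=3,\qquad T=\max\{\lceil n^{2/3}\rceil,\ xD\},\qquad S=\min\{T,\ \lfloor Dt_1^\sigma/x^7\rfloor\}.$$

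We check that this triple is admissible. By~\eqref{eq:params} we have $k\le xD\le S\le T\le n$. The first term of~\eqref{eq:adm} is at most $D$ by the choice of $S$. If $S=T$, the second term is no larger, since $t_2\ge t_1$.

So suppose $S<T$. Then $xD<T=\lceil n^{2/3}\rceil$. Together with $D>n^{1/3}$, this gives $t_1=\Omega(n^{1/3}/x^2)$, and hence $S=\Omega(n^{(1+\sigma)/3}/x^{7+2\sigma})$. We must show that $Dt_2^\sigma/(x^7T)=\Omega(1)$, and we do so for both possible values of $t_2$:
\begin{align*}
\frac{DS^\sigma}{x^7T}&=\Omega\left(\frac{n^{(\sigma^2+\sigma-1)/3}}{x^{7+7\sigma+2\sigma^2}}\right)=\Omega(1),\\
\frac{D\,(n/D)^\sigma}{x^7T}&=\Omega\left(\frac{D^{1-\sigma}n^{\sigma-2/3}}{x^7}\right)=\Omega\left(\frac{n^{(2\sigma-1)/3}}{x^7}\right)=\Omega(1).
\end{align*}
Both lines use $x\le n^\delta$. The second also uses $7\delta\le(\sigma^2+\sigma-1)/3\le(2\sigma-1)/3$.

For each scale, apply Lemma~\ref{lem:roots} and buy from the trees of $A$. Compute the trees from $B$ under $w$, and add them to $H$ in full. Since $|B|=\Oish(n^{1/3})$, the spanner has $\Oish(n^{4/3})$ edges.

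Near paths have error at most $(6+5\eps)W$. For a far path $\pi$ with ends $s,t$, there are $r\in B$ and $u\in\pi$ with $\dist_{G_D}(r,u)\le3W$. As $\pi$ lies in $G_D$,
$$\dist_H(s,t)\le\dist_{G_D}(r,s)+\dist_{G_D}(r,t)\le\dist_G(s,t)+6W.$$
The running time is $\Oish(n^2/x)=\Oish(n^{2-\delta}+m^\gamma n^{2-2\gamma})$. Replacing $\eps$ by $\eps/5$ gives the weighted statement. In an unweighted graph all distances are integers, so $\eps=1/2$ gives error $+6$.
\qed
\end{proof}

\section{Spanners and Triangle Detection}

We now prove Theorem~\ref{thm:hard}. The idea is to repeat one triangle query $\beta+1$ times along a path, so that a negative answer costs more than the spanner's error. We use Behrend's construction~\cite{Beh46} in the following standard form. For each fixed $c$, one can list in time $N^{1+o(1)}$ a set $\Lambda\subseteq\{1,\dots,N\}$ of size $N^{1-o(1)}$ in which $h_0+\dots+h_c=(c+1)h$ has only the solutions $h_0=\dots=h_c=h$.

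\begin{proof}[of Theorem~\ref{thm:hard}]
We may decrease $\eta$ so that $\eta\le\min\{2-a,\ a-1\}$. Let $J$ be a graph on $\nu$ nodes in which we seek a triangle, and put
$$c=\beta+1,\qquad g=\lceil\sqrt\nu\rceil,\qquad N=\lfloor g^{(2-a)/(a-1)}\rfloor\le g.$$
Partition the nodes of $J$ into $O(\nu/g)$ \emph{groups} of size at most $g$. Separately, partition them into $O(\nu/(N|\Lambda|))$ \emph{batches} of size at most $N|\Lambda|$. Fix an ordered pair of groups $X,X'$, possibly equal, and a batch. For every $q$ in the batch, we will decide whether $q$ forms a triangle with a node of $X$ and a node of $X'$.

Build a graph $G$ from \emph{cells} $(i,y)$, for $0\le i\le c+1$ and $1\le y\le(c+2)N$. Cells with $i=0$ or $i=c+1$ are single nodes. Every other cell consists of disjoint copies of $X$ and $X'$, with the edges of $J$ between them. Give each $q$ in the batch its own pair $(y,h)\in\{1,\dots,N\}\times\Lambda$. For $i=0,\dots,c$, join cell $(i,y+ih)$ to cell $(i+1,y+(i+1)h)$ by a new path of $4c+2$ edges, called a \emph{connector} of slope $h$. Its first node is made adjacent to the $J$-neighbors of $q$ in the copy of $X'$ in the earlier cell. Its last node is made adjacent to the $J$-neighbors of $q$ in the copy of $X$ in the later cell. Where a cell is a single node, we attach the connector to that node.

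Consider the distance from cell $(0,y)$ to cell $(c+1,y+(c+1)h)$, and put $\Delta=(c+1)(4c+2)+3c+2$. If $q$ is in a triangle of the required kind, we can follow the connectors of $q$ and cross each of the $c$ middle cells in three edges. The distance is then at most $\Delta$.

Suppose there is no such triangle, and take any path between the two cells. If it traverses at least $c+2$ connectors, its length is at least $(c+2)(4c+2)=\Delta+c$. Otherwise it traverses exactly $c+1$ connectors, all forward, and their slopes sum to $(c+1)h$. All these slopes must equal $h$, so the connectors are those of $q$. Between two consecutive ones, the path takes an edge to a neighbor of $q$ in $X$, and it later takes an edge from a neighbor of $q$ in $X'$. These two neighbors are not adjacent, so this part has at least four edges. The length is again at least $\Delta+c$.

Hence, in any $+\beta$ spanner of $G$, the distance is at most $\Delta+\beta$ exactly when the triangle exists. Breadth-first searches in the spanner from the $N$ cells $(0,1),\dots,(0,N)$ answer the whole batch.

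Since $N\le g$, we may take $G$ to have $n=\Theta(Ng)$ nodes, so that $g=\Theta(n^{a-1})$ and $N=\Theta(n^{2-a})$. It has $O(Ng^2+N^2g)=O(n^a)$ edges. Building $G$, computing the spanner, and running the searches take time $O(n^a+n^{2-\eta}+Nn^{a-\eta})=O(n^{2-\eta})$. Summed over all pairs of groups and all batches, the time is
$$O\left(\frac{\nu^2}{g^2}\cdot\frac{\nu}{N^{2-o(1)}}\cdot n^{2-\eta}\right)=\nu^3n^{-\eta+o(1)}\le\nu^{3-\eta/2+o(1)}.$$
\qed
\end{proof}

\section{Conclusions and Open Problems}

Additive spanners with the optimal size exponent $4/3$ can be computed in truly subquadratic time, on weighted and unweighted graphs of any truly subquadratic size. We have not optimized the exponents. In particular, we multiply only square matrices, and bounds for rectangular products should help. The exponent $\delta$ in Theorem~\ref{thm:six} is positive when $\omega<(7-\sqrt5)/2\approx2.382$, while Theorems~\ref{thm:eight} and~\ref{thm:four} give some polynomial saving for every $\omega<3$. The recently announced bound $\omega\le9/4$~\cite{OAI26}, which we do not use, would raise $\delta$ above $0.007$.

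We leave open whether $+2$ spanners with $\Oish(n^{3/2})$ edges, or $+4$ spanners with $\Oish(n^{7/5})$ edges, can be computed in truly subquadratic time. For error $+2$ the obstacle is that a root two edges away from a path already costs $+4$. It is also open whether some constant error can be achieved in almost linear time. By Theorem~\ref{thm:hard}, such an algorithm is unlikely to be combinatorial.

\end{document}
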